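\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[top=25mm,right=30mm,bottom=25mm,left=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\mathrm{GL}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\AGaL}{\mathrm{A}\Gamma\mathrm{L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\Fbb}{\mathbb{F}}
\newcommand{\Qbb}{\mathbb{Q}}
\newcommand{\Dmc}{\mathcal{D}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Flag-transitive symmetric designs of affine type]{Flag-transitive symmetric designs of affine type with $\lambda$ prime: a short proof}
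\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20B25, 05B05, 05B10}
\keywords{symmetric design, flag-transitive, affine group, difference set, character sum.}

\begin{abstract}
Alavi, Bayat, Daneshkhah and Montinaro proved that a flag-transitive and point-primitive affine group of automorphisms of a symmetric design with $\lambda$ prime is one-dimensional, except for one design with parameters $(16,6,2)$. In this article, we give a short proof of their theorem. When the number of points is odd, two evaluations of a character sum show that the group has odd order, and that $\lambda$ can divide $k$ only if it is the characteristic. The only deep result that we use is the Odd Order Theorem. We need neither the classification of finite simple groups, nor a computer, nor any earlier classification of designs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

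Flag-transitive designs are usually classified in two steps. One first shows that a point-primitive automorphism group is almost simple or affine, and one then runs through the possible point-stabilizers. For linear spaces, the affine case was settled in this way by Liebeck \cite{Liebeck}. For symmetric designs with $\lambda$ prime, the first step is due to Zhang, Zhang and Zhou \cite{ZZZ}, and it has recently been extended by Lu, Sun and Zhou \cite{LSZ} to the case where $\gcd(k,\lambda)$ is prime. The affine groups were treated by O'Reilly Regueiro \cite{Regueiro} for $\lambda=2$, by Dong and Zhou \cite{DZ} for $\lambda=3$, and by Biliotti and Montinaro \cite{BM} for $\gcd(k,\lambda)=1$. Building on these three papers, Alavi, Bayat, Daneshkhah and Montinaro \cite[Theorem 1.1]{ABDM} obtained the following result, of which we give a new proof.

\begin{theorem}\label{thm:main}
Suppose that $G$ is a flag-transitive, point-primitive group of automorphisms of a nontrivial symmetric $(v,k,\lambda)$ design $\Dmc$, where $\lambda$ is prime. If $G$ is of affine type, then one of the following holds:
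\begin{enumerate}[\rm \quad (a)]
\item $v$ is odd and $G\leq \AGaL_1(v)$;
\item $(v,k,\lambda)=(16,6,2)$, and $\Aut(\Dmc)=2^4{:}\Sym_6$ has point-stabilizer $\Sym_6$.
\end{enumerate}
\end{theorem}

Combined with a Diophantine result of Skinner \cite{Skinner}, the proof also restricts the one-dimensional case. The assertion $\lambda\neq p$ below already appears in \cite{ABDM}, where Skinner's result is used for the same purpose.

\begin{corollary}\label{cor:main}
In case {\rm (a)} of Theorem~{\rm\ref{thm:main}}, write $v=p^d$ with $p$ prime. Then $|G|$ is odd, $\lambda\neq p$, $\gcd(k,\lambda)=1$, and $k$ divides $v-1$.
\end{corollary}

The proof in \cite{ABDM} first reduces to the case where $\lambda\geq 5$ divides $k$ and $\lambda\neq p$. It then applies Aschbacher's theorem \cite{Aschbacher}, and goes through the geometric subgroups and the families of finite simple groups, using tables of representations and machine computations. Lemma~\ref{lem:divide} below shows in one paragraph that this case does not occur: a $\lambda$-subgroup that fixes a nontrivial character forces $\lambda^2$ to divide $k-\lambda$. We do not quote \cite{BM,DZ,Regueiro} for the other cases. Instead, Lemma~\ref{lem:odd} shows that $|G|$ is odd whenever $v$ is odd. An irreducible linear group of odd order that is not one-dimensional is imprimitive or has an extraspecial normal subgroup. One inequality excludes the first possibility, and a parity argument excludes the second. The case where $v$ is even is a short calculation.

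Several of our tools are classical. Character sums are a standard technique for difference sets, see Turyn \cite{Turyn}. Lemma~\ref{lem:odd} adapts to an arbitrary involution the familiar argument for the multiplier $-1$, see \cite[Chapter VI]{BJL}; the result for $-1$ is also used in \cite{ABDM}. The parameters in Proposition~\ref{prop:even} also follow from a theorem of Mann \cite{Mann}, and the design found there is well known \cite{Regueiro}. The invariant set counted in Lemma~\ref{lem:primitive} is the one used for imprimitive groups in \cite{ABDM}. Lemma~\ref{lem:linear} belongs to the standard theory of solvable linear groups \cite[Chapter I]{MW}, and we include its proof.

\subsection{Examples}\label{sec:example}

Both cases of Theorem~\ref{thm:main} occur. If $q\equiv 3\pmod 4$ is a prime power, then the translates of the group of nonzero squares of $\Fbb_q$ form the Paley design. It has $\lambda=(q-3)/4$, which is prime for instance when $q=11$, $23$ or $31$. Similarly, the nonzero fourth powers in $\Fbb_{37}$ give a $(37,9,2)$ design. In each of these designs, the maps $x\mapsto ax+b$ with $a$ in the base block form a flag-transitive and point-primitive group. The design in case (b) consists of the translates of
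\begin{equation}\label{eq:block}
\{0,\ e_1,\ e_2,\ e_3,\ e_4,\ e_1+e_2+e_3+e_4\},
\end{equation}
where $e_1,\ldots,e_4$ is a basis of $\Fbb_2^4$.

\subsection{Definitions and notation}\label{sec:defn}

Throughout, groups and designs are finite. A \emph{symmetric $(v,k,\lambda)$ design} has $v$ points and $v$ blocks of size $k$, and any two distinct points lie in exactly $\lambda$ blocks. Then every point lies in $k$ blocks, and any two distinct blocks meet in $\lambda$ points. The design is \emph{nontrivial} if $2<k<v-1$, and its \emph{order} is the positive integer $n=k-\lambda$. A \emph{flag} is an incident point-block pair.

A primitive group $G$ is of \emph{affine type} if the points can be identified with $V=\Fbb_p^d$, with $p$ prime, in such a way that $T\leq G\leq\AGL(V)$, where $T$ is the translation group. Any point may be chosen as the origin, and its stabilizer $G_0$ is an irreducible subgroup of $\GL(V)$. An irreducible subgroup of $\GL(V)$ is a \emph{primitive linear group} if it preserves no decomposition $V=V_1\oplus\cdots\oplus V_t$ into $t>1$ nonzero subspaces. A \emph{character} of $V$ is a homomorphism $\chi:V\to\mathbb{C}^{*}$, and we put $\chi(B)=\sum_{b\in B}\chi(b)$ for $B\subseteq V$.

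For a prime $r$, the largest power of $r$ dividing a positive integer $m$ is denoted by $m_r$. An $r$-group $R$ is \emph{extraspecial} if $R'=Z(R)$ has order $r$ and $R/Z(R)$ is elementary abelian. We write $F(X)$ for the Fitting subgroup of a group $X$.

\section{Preliminaries}\label{sec:pre}

We collect here the standard facts on designs and groups that the proof requires.

\begin{lemma}\label{lem:basic}
Let $\Dmc$ be a nontrivial symmetric $(v,k,\lambda)$ design with point set $V=\Fbb_p^d$, let $G$ be a flag-transitive automorphism group with $T\leq G\leq\AGL(V)$, and let $B$ be a block. Then
\begin{enumerate}[\rm \quad (a)]
\item $k(k-1)=\lambda(v-1)$, that is, $k^2-n=\lambda v$;
\item $T$ is regular on the blocks, so $G=T{:}G_B$, and $G_B$ is transitive on $B$;
\item each nonzero $u\in V$ equals $b-b'$ for exactly $\lambda$ pairs $(b,b')\in B\times B$;
\item $\chi(B)\overline{\chi(B)}=n$ for every nontrivial character $\chi$ of $V$;
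\item $k$ divides $\lambda|\Delta|$ for every $G_0$-invariant subset $\Delta$ of $V\setminus\{0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $k$ blocks through $0$ are permuted transitively by $G_0$, so they all meet $\Delta$ in the same number $c$ of points. Counting gives $kc=\lambda|\Delta|$. This is (e), and the choice $\Delta=V\setminus\{0\}$ gives (a). An automorphism fixes as many blocks as points, because the incidence matrix is nonsingular. Hence no nontrivial translation fixes a block, and (b) follows. The blocks through $0$ and $u$ are the sets $B-b'$ with $b'\in B$ and $b'+u\in B$, which proves (c). By (c), we have $\chi(B)\overline{\chi(B)}=k+\lambda\sum_{u\neq0}\chi(u)=k-\lambda$.
\end{proof}

\begin{lemma}\label{lem:groups}
Let $r$ be an odd prime.
\begin{enumerate}[\rm \quad (a)]
\item {\rm \cite{FT}} Every group of odd order is solvable.
\item {\rm \cite[III.4.2]{Huppert}} If $X$ is a solvable group, then $C_X(F(X))\leq F(X)$.
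\item {\rm \cite[III.7.5]{Huppert}} A noncyclic $r$-group has an elementary abelian normal subgroup of order $r^2$.
\item An extraspecial $r$-group has an even number of maximal abelian subgroups.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of {\rm (d)}]
If $R$ is extraspecial, then the commutator map makes $R/Z(R)$ a nondegenerate symplectic space over $\Fbb_r$, of dimension $2a\geq2$ say. The maximal abelian subgroups of $R$ correspond to the maximal totally isotropic subspaces. If $N_a$ is the number of these subspaces, then counting their nonzero vectors gives $N_a(r^a-1)=(r^{2a}-1)N_{a-1}$. Thus $N_a$ is a multiple of $r^a+1$.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $H\leq\GL(V)$ be a primitive linear group of odd order, where $V=\Fbb_p^d$. Then either $H\leq\GaL_1(p^d)$, or $H$ has an extraspecial normal subgroup $R$ of prime exponent such that $Z(R)$ is semiregular on $V\setminus\{0\}$.
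\end{lemma}

\begin{proof}
Let $A$ be an abelian normal subgroup of $H$. By Clifford's theorem and primitivity, $V$ is a direct sum of isomorphic irreducible $A$-modules. By Schur's lemma, $A$ therefore spans a field in $\End(V)$. In particular, $A$ is cyclic and semiregular on $V\setminus\{0\}$.

Suppose first that $F:=F(H)$ has a noncyclic Sylow $r$-subgroup $S$. The second centre $Z_2(S)$ has class at most $2$ and $r$ is odd, so $R=\{x\in Z_2(S)\mid x^r=1\}$ is a subgroup. It is normal in $H$, and it is noncyclic because it contains the normal subgroup of $S$ given by Lemma~\ref{lem:groups}(c). By the first paragraph, $R$ is nonabelian, while $Z(R)$ has order $r$ and is semiregular on $V\setminus\{0\}$. Hence $R'=Z(R)$, and $R$ is extraspecial.

Suppose now that $F$ is cyclic, and let $K$ be the field that it spans. By Lemma~\ref{lem:groups}(a) and (b), the action of $H$ on $K$ by conjugation has kernel $F$. Thus $H=F\langle h\rangle$, where $h$ induces an automorphism $\sigma$ of $K$ of order $e=|H:F|$. The element $h^e\in F$ lies in the fixed field of $\sigma$. The norm map $N$ from $K$ to this field is onto, so we can choose $c\in K^*$ such that $j=ch$ satisfies $j^e=N(c)h^e=1$. Fix a nonzero $x\in V$. For each $a\in K$, the vector
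\[
u=\sum_{i=0}^{e-1}j^i(ax)=\sum_{i=0}^{e-1}\sigma^i(a)\,j^i(x)
\]
is fixed by $j$. Since the maps $\sigma^i$ are linearly independent over $K$, we have $u\neq0$ for some $a$. Then $Ku$ is invariant under $F$ and $h$. Therefore $V=Ku$ and $H\leq\GaL_1(p^d)$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

In this section, $\Dmc$ and $G$ satisfy the hypotheses of Theorem~\ref{thm:main}. We identify the points with $V=\Fbb_p^d$, so that $v=p^d$ and $T\leq G\leq\AGL(V)$, and we fix a block $B$. Note that Lemma~\ref{lem:basic} holds for every choice of the origin. We begin with characteristic $2$.

\begin{proposition}\label{prop:even}
If $p=2$, then case {\rm (b)} of Theorem~{\rm\ref{thm:main}} holds.
\end{proposition}

\begin{proof}
The characters of $V$ take the values $\pm1$, so $n=s^2$ for some positive integer $s$ by Lemma~\ref{lem:basic}(d). The two numbers $k\pm s=\lambda+s(s\pm1)$ have the same parity as $\lambda$, and their product $\lambda v$ is even. Hence $\lambda=2$, and they are distinct powers of $2$. It follows that $s^2+s+2\geq2(s^2-s+2)$, so $s\leq2$. If $s=1$, then $(v,k)=(4,3)$ and $\Dmc$ is trivial. Thus $s=2$ and $(v,k,\lambda)=(16,6,2)$.

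Choose the origin in $B$. By Lemma~\ref{lem:basic}(c), the set $B$ spans $V$, and no four of its points have sum zero. So $B$ has the form \eqref{eq:block}. Any five of its points are affinely independent, and the sixth is their sum. Every permutation of $B$ therefore extends to an element of $\AGL(V)$, and this element permutes the translates of $B$. This shows that $T{:}\Sym_6\leq\Aut(\Dmc)$. On the other hand, the other $15$ blocks meet $B$ in distinct pairs of points, so an automorphism fixing $B$ pointwise fixes every block and is trivial. Hence $|\Aut(\Dmc)|\leq16\cdot6!$. We conclude that $\Aut(\Dmc)=T{:}\Sym_6$, with point-stabilizer isomorphic to $\Aut(\Dmc)/T\cong\Sym_6$.
\end{proof}

\subsection{Character sums}

The next two lemmas are the main steps. Each applies Lemma~\ref{lem:basic}(d) to one suitably chosen character.

\begin{lemma}\label{lem:divide}
If $\lambda$ divides $k$, then $\lambda=p$.
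\end{lemma}

\begin{proof}
Assume that $\lambda$ divides $k$ and $\lambda\neq p$. The equation $k(k-1)=\lambda(v-1)$ shows that $p\nmid k$ and that $k_\lambda=\lambda\cdot(v-1)_\lambda$. The group $G_B$ fixes the point $k^{-1}\sum_{b\in B}b$, which we take as the origin. Then $G_B$ is linear, and so it permutes the $v-1$ nontrivial characters of $V$.

Let $P$ be a Sylow $\lambda$-subgroup of $G_B$. Since $k_\lambda$ does not divide $v-1$, there is a nontrivial character $\chi$ whose stabilizer $Q$ in $P$ satisfies $|P:Q|<k_\lambda$. Since $G_B$ is transitive on $B$, every $P$-orbit on $B$ has length at least $k_\lambda$. Hence $Q$ fixes no point of $B$. So all $Q$-orbits on $B$ have length divisible by $\lambda$, and $\chi$ is constant on each of them. Thus $\chi(B)/\lambda$ is an algebraic integer, and Lemma~\ref{lem:basic}(d) implies that $\lambda^2$ divides $n$. But then $\lambda^2$ divides $k^2-n=\lambda p^d$, a contradiction.
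\end{proof}

\begin{lemma}\label{lem:odd}
If $p$ is odd, then $|G|$ is odd. In particular, $k$ is odd.
\end{lemma}

\begin{proof}
Assume that $|G|=v|G_B|$ is even, and let $\tau\in G_B$ be an involution. It fixes the midpoint of $x$ and $\tau(x)$ for any point $x$, so we may assume that $\tau$ is linear. Then $-1$ is an eigenvalue of $\tau$ on the dual space of $V$. In other words, there is a nontrivial character $\chi$ with $\chi\circ\tau=\overline{\chi}$. As $\tau(B)=B$, the sum $\chi(B)$ is real, and so $\chi(B)^2=n$. Hence $\sqrt n$ lies in the $p$th cyclotomic field, whose only quadratic subfield is $\Qbb(\sqrt{\pm p})$. Therefore $n=s^2$ or $n=ps^2$ for some positive integer $s$.

By Lemma~\ref{lem:basic}(a), $k_p$ divides $\lambda$. Since $k_p<v$, it follows that $(\lambda v)_p>k_p^2$, and so the $p$-part of $n=k^2-\lambda v$ is $k_p^2$. Thus $n=s^2$, and
\[
(k-s)(k+s)=\lambda v.
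\]
The two factors on the left have sum $2k$, so one of them has $p$-part at most $k_p$. As $k_pv$ divides their product, the other is divisible by $v$. Since $0<s<k<v$, this forces $k+s=v$ and $k-s=\lambda$. Then $s=k-\lambda=s^2$, so $s=1$ and $k=v-1$, contrary to the nontriviality of $\Dmc$. Finally, $k$ divides $|G_B|$ by Lemma~\ref{lem:basic}(b).
\end{proof}

\subsection{The point-stabilizer}

From now on, $p$ is odd. Then $G$ has odd order, and it is solvable by Lemma~\ref{lem:groups}(a).

\begin{lemma}\label{lem:origin}
The origin can be chosen so that $G_0=G_B$. The block $B$ is then a $G_0$-orbit on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(b), taking linear parts maps $G_B$ isomorphically onto the irreducible group $G_0$. Let $N$ be a minimal normal subgroup of $G_B$. It is an $r$-group for some prime $r$. The vectors fixed by the linear parts of all elements of $N$ form a proper $G_0$-invariant subspace, which must be zero. Thus $v\equiv1\pmod r$, so $N$ fixes a point. This point is unique, since the difference of two fixed points is a fixed vector. It is therefore fixed by $G_B$, and we take it as the origin. Then $G_B=G_0$, as both groups have index $v$ in $G$. Since $G_B$ is transitive on $B$ and $k>1$, we have $0\notin B$.
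\end{proof}

We fix this origin and put $H:=G_0=G_B$.

\begin{lemma}\label{lem:primitive}
The group $H$ is a primitive linear group.
\end{lemma}

\begin{proof}
Assume that $H$ preserves a decomposition $V=V_1\oplus\cdots\oplus V_t$ with $t>1$. Being irreducible, $H$ permutes the summands transitively. So $t\geq3$ is odd, and $v=w^t$, where $w=|V_1|\geq3$.

Put $g=\gcd(k,\lambda)$. We claim that $g\leq w/3$. This is clear if $g=1$. Otherwise $g=\lambda=p$ by Lemma~\ref{lem:divide}. Then $p^{d+1}=k^2-k+\lambda$ lies strictly between $(k-1)^2$ and $k^2$, so $d$ is even. As $t$ is odd, we get $w=p^{d/t}\geq p^2\geq3g$, as claimed.

By Lemma~\ref{lem:basic}(e), applied to $\Delta=\bigcup_iV_i\setminus\{0\}$, the odd number $k/g$ divides the even number $t(w-1)$. Hence $k/g<tw/2$. Since $gv\leq\lambda v<k^2$, we obtain
\[
w^t<g\,(k/g)^2<\frac w3\cdot\frac{t^2w^2}{4}.
\]
Thus $12\cdot3^{t-3}\leq12w^{t-3}<t^2$, which is false for every $t\geq3$.
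\end{proof}

\begin{lemma}\label{lem:extraspecial}
The group $H$ has no extraspecial normal subgroup $R$ of prime exponent such that $Z(R)$ is semiregular on $V\setminus\{0\}$.
\end{lemma}

\begin{proof}
Assume that $R$ is such a subgroup, of exponent $r$, and put $Z=Z(R)=R'$. Since $Z$ is semiregular on both $B$ and $V\setminus\{0\}$, the prime $r$ divides $k$ and $v-1$. So $r\neq p$, and Lemma~\ref{lem:divide} gives $r\neq\lambda$.

Let $M$ be any maximal abelian subgroup of $R$, so that $Z\leq M$. Let $W$ be an irreducible $M$-submodule of $V$, and let $U$ be the kernel of $M$ on $W$. Then $M/U$ is cyclic, hence of order at most $r$, and $Z\cap U=1$. Therefore $M=ZU$. Choose a nonzero $u\in W$. The $r$-group $U$ permutes the $\lambda$ pairs $(b,b')\in B\times B$ with $b-b'=u$, and it fixes one of them because $r\nmid\lambda$. Thus $U$ lies in the stabilizer $R_b$ of some $b\in B$. Now $R_b\cap R'=R_b\cap Z=1$, so $ZR_b$ is abelian. By maximality, $M=ZR_b$.

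Since $H$ is transitive on $B$, the subgroups $ZR_b$ with $b\in B$ are conjugate in $H$. So the maximal abelian subgroups of $R$ form a single orbit of $H$, a group of odd order. This contradicts Lemma~\ref{lem:groups}(d).
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
If $p=2$, then (b) holds by Proposition~\ref{prop:even}. If $p$ is odd, then $H$ is a primitive linear group of odd order by Lemmas~\ref{lem:odd} and~\ref{lem:primitive}. Lemmas~\ref{lem:linear} and~\ref{lem:extraspecial} now give $H\leq\GaL_1(v)$, and hence $G=TH\leq\AGaL_1(v)$. \qed\medskip

\noindent\textbf{Proof of Corollary~\ref{cor:main}.}
By Lemma~\ref{lem:odd}, both $|G|$ and $k$ are odd. Skinner \cite{Skinner} proved that the only solutions of $x^2=4p^m-4p+1$ in positive integers, with $p$ an odd prime and $m\geq3$, are $(p,m,x)=(3,5,31)$ and $(5,7,559)$. If $\lambda=p$, then $d\geq2$ because $\lambda<v$, and Lemma~\ref{lem:basic}(a) gives $(2k-1)^2=4p^{d+1}-4p+1$. So $k=16$ or $280$, whereas $k$ is odd. Hence $\lambda\neq p$. Then $\gcd(k,\lambda)=1$ by Lemma~\ref{lem:divide}, and $k$ divides $v-1$ by Lemma~\ref{lem:basic}(a). \qed

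\begin{thebibliography}{99}

\bibitem{ABDM}
S.~H. Alavi, M.~Bayat, A.~Daneshkhah, and A.~Montinaro.
\newblock Affine groups as flag-transitive and point-primitive automorphism groups of symmetric designs.
\newblock arXiv:2409.04790, 2024.

\bibitem{Aschbacher}
M.~Aschbacher.
\newblock On the maximal subgroups of the finite classical groups.
\newblock {\em Invent. Math.}, 76(3):469--514, 1984.

\bibitem{BJL}
T.~Beth, D.~Jungnickel, and H.~Lenz.
\newblock {\em Design theory. Vol. I}.
\newblock Cambridge University Press, Cambridge, second edition, 1999.

\bibitem{BM}
M.~Biliotti and A.~Montinaro.
\newblock On flag-transitive symmetric designs of affine type.
\newblock {\em J. Combin. Des.}, 25(2):85--97, 2017.

\bibitem{DZ}
H.~Dong and S.~Zhou.
\newblock Affine groups and flag-transitive triplanes.
\newblock {\em Sci. China Math.}, 55(12):2557--2578, 2012.

\bibitem{FT}
W.~Feit and J.~G. Thompson.
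\newblock Solvability of groups of odd order.
\newblock {\em Pacific J. Math.}, 13:775--1029, 1963.

\bibitem{Huppert}
B.~Huppert.
\newblock {\em Endliche Gruppen I}.
\newblock Springer-Verlag, Berlin, 1967.

\bibitem{Liebeck}
M.~W. Liebeck.
\newblock The classification of finite linear spaces with flag-transitive automorphism groups of affine type.
\newblock {\em J. Combin. Theory Ser. A}, 84(2):196--235, 1998.

\bibitem{LSZ}
Z.~Lu, Y.~Sun, and S.~Zhou.
\newblock Reduction for flag-transitive symmetric $2$-designs with $\gcd(k,\lambda)=p$.
\newblock arXiv:2610.19400, 2026.

\bibitem{Mann}
H.~B. Mann.
\newblock Difference sets in elementary abelian groups.
\newblock {\em Illinois J. Math.}, 9:212--219, 1965.

\bibitem{MW}
O.~Manz and T.~R. Wolf.
\newblock {\em Representations of solvable groups}, volume 185 of {\em London Mathematical Society Lecture Note Series}.
\newblock Cambridge University Press, Cambridge, 1993.

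\bibitem{Regueiro}
E.~O'Reilly Regueiro.
\newblock On primitivity and reduction for flag-transitive symmetric designs.
\newblock {\em J. Combin. Theory Ser. A}, 109(1):135--148, 2005.

\bibitem{Skinner}
C.~Skinner.
\newblock The Diophantine equation $x^2=4q^n-4q+1$.
\newblock {\em Pacific J. Math.}, 139(2):303--309, 1989.

\bibitem{Turyn}
R.~J. Turyn.
\newblock Character sums and difference sets.
\newblock {\em Pacific J. Math.}, 15:319--346, 1965.

\bibitem{ZZZ}
Y.~Zhang, Z.~Zhang, and S.~Zhou.
\newblock Reduction for primitive flag-transitive symmetric $2$-$(v,k,\lambda)$ designs with $\lambda$ prime.
\newblock {\em Discrete Math.}, 343(6):111843, 2020.

\end{thebibliography}

\end{document}
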